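# Short proofs of the existence of the carry propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The carry propagation of a numeration system is the limit, when it exists, of the mean number of digits rewritten in adding 1. Berthé, Frougny, Rigo and Sakarovitch proved that it exists for languages with eventually periodic signature, for a class of rational languages, and for a class of greedy numeration systems. We give short proofs of the three theorems, under the original hypotheses.

The first two follow from a telescoping sum, which shows that a prefix-closed extendable language has a carry propagation exactly when the degrees of its tree have a mean greater than 1. For rational languages this gives a necessary and sufficient condition on the quotients. The third follows from counting trailing zeros. For greedy systems of exponential growth we also give a proof without ergodic theory.

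## 1 Introduction

Counting from $0$ to $N$ in base $p$ rewrites the digit of index $k$ exactly $\lfloor N/p^k\rfloor$ times. The total number of rewritten digits is therefore, as in Legendre's formula,
$$N+\lfloor N/p\rfloor+\lfloor N/p^2\rfloor+\cdots\;\sim\;\frac{p}{p-1}\,N .$$
The corresponding mean in other numeration systems, the *carry propagation*, was introduced by Barcucci, Pinzani and Poneti [4]. It need not exist. The main result of Berthé, Frougny, Rigo and Sakarovitch [5] is that it does exist in three families, each treated there by its own method. We know of no later proofs. We reprove all three cases without using any statement of [5].

The first family consists of the languages with *eventually periodic signature* [5, Th. 3.23], which include the rational base systems of [1]. We observe that the sum above makes sense in any language tree without leaves, with the parent map in place of $N\mapsto\lfloor N/p\rfloor$. It follows that the carry propagation exists if and only if the signature has a mean $\gamma>1$, and that it then equals $\gamma/(\gamma-1)$ (Theorem 3.2). The periodic case is then immediate.

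The second family consists of *rational languages* whose quotients satisfy a growth condition [5, Th. 4.1 and 4.10]. The proof in [5] rests on Berstel's theorem on positive rational series and on asymptotic expansions. Here it is enough to add up the degrees of the nodes. This yields a necessary and sufficient condition (Theorem 4.1), which is strictly weaker than the hypotheses of [5].

The third family consists of the *greedy systems* with a uniquely ergodic odometer and $\sum k/G_k<\infty$ [5, Th. 5.17]. The proof in [5] combines two results of Barat and Grabner [3] with a chain of inequalities between truncations of the carry function. We work with subtraction of 1 instead of addition. The carry then counts trailing zeros, so its level sets are clopen, and subtraction is continuous except at one point. The usual Krylov–Bogolyubov argument applies (Theorem 5.3).

For systems of exponential growth, [5, Cor. 5.18] also needs the unique ergodicity theorem of Barat, Downarowicz and Liardet [2]. We avoid it by a direct argument (Theorem 5.4).

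Section 2 fixes the notation, and Sections 3, 4 and 5 treat the three families in turn. Statements of [5] are numbered as in its arXiv version.

## 2 Preliminary notions

### 2.1 Languages and carry propagation

Let $A$ be a finite ordered alphabet. The *radix order* compares words by length first, then lexicographically. We list an infinite language $L\subseteq A^*$ in this order and identify each word with its rank, starting from $0$.

Consider the words $n$ and $n+1$. If they have the same length, $\mathsf{cp}(n)$ is that length minus the length of their longest common prefix. Otherwise $\mathsf{cp}(n)$ is the greater of the two lengths. We set
$$S(N)=\sum_{n=0}^{N-1}\mathsf{cp}(n),\qquad \mathsf{CP}_L=\lim_{N\to\infty}\frac{S(N)}{N},$$
and say that the *carry propagation* $\mathsf{CP}_L$ exists if this limit exists and is finite.

Let $\mathbf u_L(\ell)$ be the number of words of $L$ of length $\ell$, and $\mathbf v_L(\ell)$ the number of words of length at most $\ell$. The *global growth rate* of $L$ is $\eta_L=\limsup \mathbf u_L(\ell)^{1/\ell}$. Its *local growth rate* is $\lim \mathbf u_L(\ell+1)/\mathbf u_L(\ell)$, if this limit exists. In that case $\mathbf u_L(\ell)^{1/\ell}$ converges to the same value.

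The *quotients* of $L$ are the languages $x^{-1}L=\{y\mid xy\in L\}$. A language is *rational* if and only if it has finitely many quotients.

### 2.2 The language tree

A nonempty language is PCE if it is prefix-closed and each of its words is a strict prefix of another. Its words are then the nodes of a tree without leaves, rooted at the empty word $\varepsilon$, which is the node $0$. The *parent map* $P$ erases the last letter, with $P(0)=0$.

Let $s_n\ge1$ be the number of children of $n$. The sequence $(s_n)$ is the *signature* of $L$ [13]. (In [5, 13] the root is also counted as its own child. This adds 1 to $s_0$ and affects none of our statements.) For $n\ge1$ put
$$D(n)=1+s_0+\cdots+s_{n-1}=\operatorname{card}\{m\mid P(m)<n\}.$$

## 3 Prefix-closed languages: a combinatorial point of view

Throughout this section, $L$ is a PCE language.

### 3.1 The parent map and the carry propagation

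**Lemma 3.1.** *For every $N$,*
$$S(N)=\sum_{k\ge0}P^k(N),\qquad\text{and hence}\qquad S(N)=N+S(P(N)).\tag{1}$$

*Proof.* The map $P\colon\mathbb N\to\mathbb N$ is non-decreasing by the definition of the radix order, and onto because the tree has no leaf. The same holds for $P^k$, so $P^k(n+1)-P^k(n)$ is $0$ or $1$. It is $1$ exactly when the words $n$ and $n+1$ still differ after $k$ erasures, that is, when $k<\mathsf{cp}(n)$. Thus
$$\mathsf{cp}(n)=\sum_{k\ge0}\big(P^k(n+1)-P^k(n)\big),$$
and the sum over $n<N$ telescopes. ∎

The count of "left banks" in [5, Cor. 3.7] describes essentially the same total. Writing it with iterates of $P$ is what makes the passage to the limit immediate.

### 3.2 The signature and the carry propagation

**Theorem 3.2.** *For a real number $\gamma>1$, the following are equivalent:*

(i) *$\mathsf{CP}_L$ exists and equals $\gamma/(\gamma-1)$;*

(ii) *$P(N)/N\to1/\gamma$;*

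(iii) *$(s_0+\cdots+s_{n-1})/n\to\gamma$.*

*Proof.* Since $P$ is non-decreasing and onto, we have $P(D(n))=n$ and $D(P(N))\le N<D(P(N)+1)$ for large $n$ and $N$. So (ii) is equivalent to $D(n)/n\to\gamma$, which is (iii).

Assume (ii). Then $P^k(N)/N\to\gamma^{-k}$ for each $k$. Since $P(N)<N$ for all $N\ge1$, the supremum $\rho$ of $P(N)/N$ is less than $1$, and $P^k(N)/N\le\rho^k$. Dominated convergence in (1) gives $S(N)/N\to\sum_k\gamma^{-k}$, which is (i).

Assume (i), and put $c=\gamma/(\gamma-1)$. By (1), $cN=N+cP(N)+o(N)$, which is (ii). ∎

**Corollary 3.3** ([5, Th. 3.23]). *If the signature of $L$ is eventually periodic, with a period of length $q$ and sum $p>q$, then $\mathsf{CP}_L=p/(p-q)$.*

*Proof.* The signature has mean $p/q$. ∎

**Remark 3.4.** We have $N<D(P(N)+1)\le 1+|A|(P(N)+1)$. So (1) shows that $\mathsf{CP}_L>1$ whenever it exists, and Theorem 3.2 covers every case of existence. If (iii) holds with $\gamma=1$, the same proof gives $P^k(N)/N\to1$ for every $k$, hence $S(N)/N\to\infty$.

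## 4 Rational languages: an algebraic point of view

### 4.1 A criterion on the quotients

**Theorem 4.1.** *Let $L$ be a rational PCE language and $\gamma>1$. Then $\mathsf{CP}_L$ exists and equals $\gamma/(\gamma-1)$ if and only if every quotient $K$ of $L$ satisfies*
$$e_K(j):=\mathbf u_K(j+1)-\gamma\,\mathbf u_K(j)=o(\mathbf u_L(j))\qquad(j\to\infty).\tag{2}$$

*Proof.* Let $E(n)=\sum_{m<n}(s_m-\gamma)$. By Theorem 3.2, we must show that (2) is equivalent to $E(n)=o(n)$.

For a word $x$, let $B(x,j)=L\cap xA^j$ and $K=x^{-1}L$. The block $B(x,j)$ has $\mathbf u_K(j)$ nodes, which have $\mathbf u_K(j+1)$ children in all. Hence the sum of $s_m-\gamma$ over this block is $e_K(j)$.

Assume (2), and let $n$ be the word $a_1\cdots a_\ell$. As in the ranking formula of Lecomte and Rigo [12], which is also used in [5], the words preceding $n$ are partitioned into the blocks
$$B(\varepsilon,j)\quad(0\le j<\ell)\qquad\text{and}\qquad B(a_1\cdots a_{i-1}a,\ \ell-i)\quad(1\le i\le\ell,\ a<a_i).$$
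Each $j<\ell$ is the second argument of at most $|A|$ of these blocks. Since there are finitely many quotients, and $\ell\le\sum_{j<\ell}\mathbf u_L(j)\le n$, we get
$$|E(n)|\le|A|\sum_{j<\ell}\max_K|e_K(j)|=o\Big(\sum_{j<\ell}\mathbf u_L(j)\Big)=o(n).$$

Conversely, assume $E(n)=o(n)$. The block $B(x,j)$ consists of consecutive integers less than $\mathbf v_L(|x|+j)$, so $e_K(j)=o(\mathbf v_L(|x|+j))$. Moreover $\mathbf v_L(\ell+1)=D(\mathbf v_L(\ell))\sim\gamma\,\mathbf v_L(\ell)$. Therefore $\mathbf u_L(j)\sim(1-1/\gamma)\mathbf v_L(j)$, and $\mathbf v_L(|x|+j)=O(\mathbf u_L(j))$ for fixed $x$. This proves (2). ∎

### 4.2 Growth rates and dominating eigenvalues

For an infinite rational language $K$ and large $j$, one has $\mathbf u_K(j)=\sum_i p_i(j)\lambda_i^{\,j}$, with distinct nonzero numbers $\lambda_i$ and nonzero polynomials $p_i$. The *modulus* of $K$ is $\lambda=\max|\lambda_i|$. It equals $\eta_K$ by the Cauchy–Hadamard formula.

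The language $K$ has an *almost dominating eigenvalue*, or is ADEV, if $\lambda$ is one of the $\lambda_i$ and its polynomial has larger degree than that of any other $\lambda_i$ of modulus $\lambda$. (Definition 4.7 of [5] mentions only the non-real $\lambda_i$, but Example 4.8 and Theorem 4.9 there show that $-\lambda$ is meant to be included.) In that case $\mathbf u_K(j)\sim\delta j^d\lambda^j$ for some $\delta>0$ and $d\ge0$, so $K$ has local growth rate $\lambda$.

**Corollary 4.2** ([5, Th. 4.1 and 4.10]). *Let $L$ be a rational PCE language and $\gamma>1$. Each of the following conditions implies $\mathsf{CP}_L=\gamma/(\gamma-1)$:*

(a) *$L$ has local growth rate $\gamma$, and every nonempty quotient of $L$ has a local growth rate;*

(b) *$L$ is ADEV of modulus $\gamma$, and every quotient of modulus $\gamma$ is ADEV.*

*Proof.* In both cases $L$ has local growth rate $\gamma$. A quotient $K=x^{-1}L$ satisfies $\mathbf u_K(j)\le\mathbf u_L(|x|+j)=O(\mathbf u_L(j))$, so $\eta_K\le\gamma$.

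If $\eta_K<\gamma$, both terms of $e_K(j)$ are $o(\mathbf u_L(j))$. If $\eta_K=\gamma$, either hypothesis gives $K$ the local growth rate $\gamma$, so $e_K(j)=o(\mathbf u_K(j))$. In both cases (2) holds. ∎

For $\gamma=1$ the same argument gives $E(n)=o(n)$, and $S(N)/N\to\infty$ by Remark 3.4.

**Example 4.3.** The language $K_1=(a\{a,b,c,d\})^*\{a,\varepsilon\}$ of [5, Ex. 4.2] has modulus $2$ and no local growth rate. For $\gamma=2$ it has $e_{K_1}(j)=-(-2)^j$. It is a quotient of the language of [5, Ex. 4.11], which has $3\cdot2^{j-1}$ words of each length $j\ge1$. So (2) fails, which explains why that language has no carry propagation.

Now let $M$ be the set of words over $\{a,b,c\}$ with at most one $c$, and let $L=\{\varepsilon\}\cup aK_1\cup bM$. Since $\mathbf u_M(j)=2^j+j2^{j-1}$, the order of $\mathbf u_L(j)$ is $j2^j$, while $e_K(j)=O(2^j)$ for every quotient $K$. Hence $\mathsf{CP}_L=2$, although $L$ satisfies neither (a) nor (b).

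## 5 Greedy numeration systems: an ergodic point of view

### 5.1 The odometer and subtraction of 1

A *greedy numeration system* [10] is given by integers $1=G_0<G_1<\cdots$. As in [5], the ratios $G_{j+1}/G_j$ are assumed bounded, so the digits lie in a finite alphabet $A=\{0,\dots,r-1\}$. For a left-infinite word $s=\cdots s_2s_1s_0$ over $A$, put $\pi_j(s)=\sum_{i<j}s_iG_i$, and let
$$\mathcal K_G=\{s\mid \pi_j(s)<G_j\text{ for all }j\}.$$
This set is compact in the product topology.

Every integer $n\ge0$ is the value $\sum x_iG_i$ of exactly one element of $\mathcal K_G$ with finitely many nonzero digits. This is its *greedy expansion*, and we identify $n$ with it. Without their leading zeros, these expansions form a language $L_G$ in which the rank of a word is its value. We write $\mathsf{CP}_G$ for the carry propagation of $L_G$.

The *odometer* is the map $\tau\colon\mathcal K_G\to\mathcal K_G$ defined by $\tau(s)=\lim_j(\pi_j(s)+1)$. The limit, taken in $\mathcal K_G$, always exists [11]. As a pointwise limit of continuous maps, $\tau$ is Borel. It is *uniquely ergodic* if it has exactly one invariant Borel probability measure.

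For $s\neq0$, let $\nu(s)$ be the number of trailing zeros of $s$. For $m<G_k$, let $\langle m\rangle_k$ be the word formed by the last $k$ digits of $m$.

**Lemma 5.1.** *Let $s=u\,d\,0^k\in\mathcal K_G$ with $d\ne0$, and let $0\le m<G_k$. Then $t=u\,(d-1)\,\langle m\rangle_k$ is in $\mathcal K_G$, and $\pi_j(t)=\pi_j(s)-G_k+m$ for all $j>k$.*

*Proof.* The formula is immediate, and gives $\pi_j(t)<\pi_j(s)<G_j$ for $j>k$. For $j\le k$ we have $\pi_j(t)=\pi_j(m)<G_j$. ∎

Let $\sigma(s)$ be the word $t$ obtained for $m=G_k-1$, and set $\sigma(0)=0$. For $s\ne0$ we have
$$\pi_j(\sigma(s))=\pi_j(s)-1\qquad(j>\nu(s)).\tag{3}$$
Thus $\sigma(n)=n-1$ for integers $n\ge1$, and $\tau(\sigma(s))=\lim_j\pi_j(s)=s$ for $s\neq0$. On the clopen set $C_k=\{s\mid\nu(s)=k\}$, the map $\sigma$ reads and rewrites only the last $k+1$ digits. So $\sigma$ is continuous at every point other than $0$.

**Lemma 5.2.** *For every $N\ge1$ and $k\ge0$:*

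(a) *$S(N)=\sum_{n=1}^N(1+\nu(n))$;*

(b) *if $n\ge1$ and $\nu(n)=k$, then $n\ge G_k$ and $\nu(n-G_k+m)=\nu(m)$ for $1\le m\le G_k$;*

(c) *at most $N/G_k$ integers of $[1,N]$ belong to $C_k$.*

*Proof.* The highest digit in which $n$ and $\sigma(n)=n-1$ differ has index $\nu(n)$. So $\mathsf{cp}(n-1)=1+\nu(n)$, which gives (a).

Statement (b) is Lemma 5.1 for $m<G_k$, and is trivial for $m=G_k$.

Since $\nu(m)<k$ for $1\le m<G_k$, (b) shows that the intervals $(n-G_k,n]$, for the integers $n\in C_k\cap[1,N]$, are disjoint and contained in $(0,N]$. This gives (c). ∎

The bound (c) is the content of [5, Prop. 5.26], and is a counting analogue of [3, Eq. (4.8)].

### 5.2 Carry propagation for a uniquely ergodic odometer

We use two standard facts about weak convergence of probability measures on a compact metric space [7]. First, every sequence of such measures has a convergent subsequence. Second, if $\mu_N\to\mu$ and a Borel map $f$ is continuous $\mu$-almost everywhere, then the image measures satisfy $f_*\mu_N\to f_*\mu$ [7, Th. 2.7].

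**Theorem 5.3** ([5, Th. 5.17]). *Suppose that $\tau$ is uniquely ergodic, with invariant measure $\mu_G$, and that $\sum_k k/G_k<\infty$. Then $\mathsf{CP}_G$ exists, and*
$$\mathsf{CP}_G=\sum_{k\ge0}(k+1)\,\mu_G(C_k).$$

*Proof.* Let $\mu_N=\frac1N\sum_{n=1}^N\delta_n$, and let $\mu$ be the weak limit of a subsequence. By Lemma 5.2(c), $\mu_N(C_k)\le1/G_k$. So the clopen set of words ending in $0^j$ has measure at most $\sum_{k\ge j}1/G_k$ for every $\mu_N$, and hence for $\mu$. Letting $j\to\infty$ gives $\mu(\{0\})=0$.

Therefore $\sigma$ is continuous $\mu$-almost everywhere. Since $\sigma_*\mu_N-\mu_N=(\delta_0-\delta_N)/N$, we obtain $\sigma_*\mu=\mu$. As $\tau\circ\sigma$ is the identity outside $0$, we have $\tau_*\mu=\tau_*\sigma_*\mu=\mu$. So $\mu=\mu_G$.

It follows that the whole sequence $\mu_N$ converges to $\mu_G$, and $\mu_N(C_k)\to\mu_G(C_k)$ because $C_k$ is clopen. By Lemma 5.2(a),
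$$\frac{S(N)}N=\sum_{k\ge0}(k+1)\,\mu_N(C_k).$$
The terms are dominated by the summable sequence $(k+1)/G_k$, so we may pass to the limit. ∎

The convergence $\mu_N\to\mu_G$ is due to Barat and Grabner [3, Th. 2]. The first two paragraphs reprove the case we need by the Krylov–Bogolyubov argument.

### 5.3 Systems of exponential growth

The next result follows from Theorem 5.3 and the unique ergodicity of exponential systems [2, Th. 8]. The proof below uses neither. Its second step, in which an extremal value is propagated backwards, is modelled on the proof of the renewal theorem by Erdős, Feller and Pollard [9]. We write $f\le o(g)$ for $\limsup f/g\le0$.

**Theorem 5.4** ([5, Cor. 5.18]). *If $G_j\sim C\alpha^j$ with $C>0$ and $\alpha>1$, then $\mathsf{CP}_G$ exists.*

*Proof.* By Lemma 5.2(a) and (c), $c=\limsup S(N)/N$ is finite. Put
$$T(N)=cN-S(N)=\sum_{n=1}^N(c-1-\nu(n)).$$
Then $T(N)\le cN$ and $\liminf T(N)/N=0$. We must show that $T(N)\le o(N)$.

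If $\nu(n)=k$, Lemma 5.2(b) gives $T(n)=T(n-G_k)+T(G_k)$. By induction, on greedy expansions,
$$T\Big(\sum x_iG_i\Big)=\sum x_i\,T(G_i).\tag{4}$$

*Step 1: there is an infinite set $J$ of indices along which $T(G_j)\le o(G_j)$.* Otherwise $T(G_j)\ge\epsilon G_j$ for some $\epsilon>0$ and all large $j$. Then (4) would give $T(N)\ge\epsilon N-O(1)$, contrary to $\liminf T(N)/N=0$.

*Step 2: the maximum $M_j=\max_{0\le N<G_j}T(N)\ge0$ is $o(G_j)$ along $J$.* The digit of index $j$ in $G_{j+1}-1$ is nonzero, and $\nu(G_{j+1})=j+1$. So (4) gives
$$T(G_{j+1})=T(G_j)+T(G_{j+1}-1-G_j)+c-j-2 .$$
The middle term is at least $-o(G_j)$, because $\liminf T(N)/N=0$ and its argument is $O(G_j)$. Hence $T(G_j)\le T(G_{j+1})+o(G_j)$. By iteration, $T(G_{j-i})\le o(G_j)$ along $J$, for each fixed $i$.

Now fix $h$. In an integer $N<G_j$, the digits of index less than $j-h$ have total value less than $G_{j-h}$. So (4) gives
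$$M_j\le r\sum_{i=1}^{h}\max\big(T(G_{j-i}),0\big)+c\,G_{j-h}.$$
Thus $\limsup_{j\in J}M_j/G_j\le c\,\alpha^{-h}$, and $h$ is arbitrary.

*Step 3: conclusion.* Fix $j$, and call an integer $n\ge1$ a *cut* if $\nu(n)\ge j$. By Lemma 5.2(c), the number of cuts in $[1,N]$ is at most $N\sum_{k\ge j}1/G_k\le bN/G_j$, where $b$ does not depend on $j$. Each cut contributes at most $c$ to $T(N)$.

The function $\pi_j$ vanishes at $0$ and at the cuts. At any other integer $n$ we have $\nu(n)=\nu(\pi_j(n))$, and $\pi_j(n)=\pi_j(n-1)+1$ by (3). Along a maximal run of non-cuts in $[1,N]$, the values of $\nu$ are therefore $\nu(1),\dots,\nu(m)$ for some $m<G_j$. Such a run contributes $T(m)\le M_j$. The number of runs exceeds the number of cuts by at most one, so
$$T(N)\le(1+bN/G_j)(M_j+c).$$
Hence $\limsup T(N)/N\le b(M_j+c)/G_j$, and the right-hand side tends to $0$ along $J$. ∎

### 5.4 Beta-numeration

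When $L_G$ is PCE, existence and value both follow directly from Section 3. The next statement contains [5, Th. 5.27], where $G_j\sim C\alpha^j$ is assumed.

**Proposition 5.5.** *If $L_G$ is PCE and $G_{j+1}/G_j\to\alpha>1$, then $\mathsf{CP}_G=\alpha/(\alpha-1)$.*

*Proof.* The parent of $N=\sum_{i\ge0}x_iG_i$ is $P(N)=\sum_{i\ge1}x_iG_{i-1}$. Since $G_{i-1}=G_i/\alpha+o(G_i)$ and the digits are bounded, $P(N)=N/\alpha+o(N)$. Apply Theorem 3.2. ∎

Let $\beta>1$ be real, and let $d_1d_2\cdots$ be the quasi-greedy $\beta$-expansion of $1$. The associated system is defined by $G_0=1$ and $G_j=d_1G_{j-1}+\cdots+d_jG_0+1$. Two facts about it are classical [6, 14; see also 8]:

- $G_j\sim C\beta^j$ for some $C>0$;
- a word without leading zero lies in $L_G$ if and only if, for every $i$, its suffix of length $i$ is lexicographically at most $d_1\cdots d_i$.

The last condition is preserved by taking prefixes and by appending $0$, so $L_G$ is PCE. Proposition 5.5 then gives the following.

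**Corollary 5.6** ([5, Cor. 5.34]). *For every real $\beta>1$, the greedy system associated with $\beta$ has carry propagation $\beta/(\beta-1)$.*
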